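\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fpr}{\mathcal F^{\mathrm{pr}}}

\begin{document}

\title[Hilbert series without the PI hypothesis]
{Hilbert series of relatively free $G$-graded algebras without the PI hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group and $F$ a field of characteristic zero. Aljadeff and Kanel-Belov proved that an affine relatively free $G$-graded $F$-algebra has a rational Hilbert series if it satisfies an ordinary polynomial identity. We prove that it is enough for the ideal generated by the components of degree $g\neq e$ to satisfy such an identity. This condition is optimal: it holds in a graded variety if and only if all subvarieties have rational Hilbert series. There are exactly $|G|-1$ minimal varieties in which rationality fails, and their Hilbert series are transcendental. We also solve the graded Specht problem under the new condition.
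\end{abstract}

\maketitle

\section{Introduction}

Whether the Hilbert series of an affine algebra is a rational function is a basic question about its growth. For relatively free PI algebras it was answered positively by Belov \cite{Belov}. Aljadeff and Kanel-Belov \cite{AB2} extended the answer to algebras graded by a finite group. Centrone, Estrada and Ioppolo \cite{CEI} extended it to superalgebras with superinvolution and to actions of finite dimensional semisimple Hopf algebras, for which Kemer's theory is due to Karasik \cite{Kar}.

All these results assume an ordinary polynomial identity. A graded identity need not imply an ordinary one, and without an ordinary identity Kemer's representability theorem is false. On the other hand, the free algebra itself has a rational Hilbert series, so one may hope that the assumption is superfluous. We show that it is not, and we determine how far it can be weakened.

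Throughout, $F$ is a field of characteristic zero and $G$ is a finite group with identity $e$. For a $G$-graded algebra $W$ let $\id_G(W)$ be its $T$-ideal of graded identities, and let $K(W)$ be the ideal of $W$ generated by all $W_g$, $g\ne e$. A $G$-graded $T$-ideal is \emph{PI} if the quotient by it satisfies an ordinary identity.

Let $x_1,\dots,x_r$ be variables of arbitrary degrees in $G$, let $I$ be a $G$-graded $T$-ideal, and let $\Phi=F\langle x_1,\dots,x_r\rangle/I$. For $g\in G$ put
$$
H_{g,\Phi}(t_1,\dots,t_r)=\sum c_{g,(d_1,\dots,d_r)}\,t_1^{d_1}\cdots t_r^{d_r},
$$
where $c_{g,(d_1,\dots,d_r)}$ is the dimension of the part of $\Phi_g$ of degree $d_i$ in each $x_i$. The series in one variable is $H_\Phi(t)=\sum_gH_{g,\Phi}(t,\dots,t)$.

\begin{theorem}\label{main}
If the ideal $K(\Phi)$ satisfies an ordinary polynomial identity, then $H_{g,\Phi}(t_1,\dots,t_r)$ is a rational function for every $g\in G$.
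\end{theorem}

The theorem of \cite{AB2} is the case where all of $\Phi$ is PI. In Theorem \ref{main} the variables of degree $e$ may generate a free algebra. Taking $I+K^m$ in place of $I$, where $K$ is generated by the variables of degree $\ne e$, we get a statement with no hypothesis at all.

\begin{corollary}
For every $G$-graded $T$-ideal $I$, expand $H_{g,\Phi}$ as a power series in those $t_i$ for which $\deg x_i\neq e$. Then each coefficient is a rational function of the remaining $t_i$.
\end{corollary}

The full series, however, need not be rational.

\begin{definition}
For $g\ne e$ let $E_g$ be the algebra spanned by the matrix units $e_{ij}$, $i,j\geq 0$. We grade it by $\deg e_{0j}=g$ and $\deg e_{j0}=g^{-1}$ for $j>0$, all other matrix units having degree $e$.
\end{definition}

\begin{theorem}\label{example}
Let $\Phi$ be the relatively free algebra of $E_g$ on three generators of degrees $e,g,g^{-1}$. Then $\Phi$ has intermediate growth, and the unit circle is a natural boundary for $H_\Phi(t)$ and for $H_{e,\Phi}(t,t,t)$. In particular these series are transcendental.
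\end{theorem}

The next theorem combines the two results and shows that the algebras $E_g$ are the only obstruction.

\begin{theorem}\label{criterion}
For a $G$-graded algebra $W$ the following are equivalent.
\begin{enumerate}
\item $K(W)$ satisfies an ordinary polynomial identity.
\item For every $T$-ideal $I\supseteq\id_G(W)$ and every finite set of generators, all the series $H_{g,\Phi}(t_1,\dots,t_r)$ are rational.
\item For every such $I$ and every finite set of generators, $H_\Phi(t)$ is algebraic.
\item None of the algebras $E_g$, $g\neq e$, satisfies all graded identities of $W$.
\end{enumerate}
The algebras $E_g$ generate $|G|-1$ distinct varieties, and these are all the minimal graded varieties having a non-rational Hilbert series.
\end{theorem}

The graded Specht problem for algebras which are not PI was left open in \cite{AB1} (see also \cite{Kar}). Our proof settles the following case.

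\begin{theorem}\label{specht}
If $K(W)$ is PI, then $\id_G(W)$ is finitely generated as a $T$-ideal.
\end{theorem}

\begin{remark}
Theorem \ref{criterion} concerns a variety together with its subvarieties. A single ideal outside this class, such as $I=0$, may still have a rational series, and we do not classify such ideals. Nor do we settle the Specht problem when $K(W)$ is not PI.
\end{remark}

The idea of the proof is that, when $K(\Phi)$ is PI, a word can contain only boundedly many stretches on which $\Phi$ behaves like a free algebra. In Section \ref{blocks} we cut these stretches out and show that the relations which remain belong to a PI algebra graded by a larger group. In Section \ref{proofs} we put the stretches back and compute the Hilbert series. Section \ref{special} treats the algebras $E_g$ and proves Theorems \ref{example} and \ref{criterion}.

We use the PI case as a known result. The Noetherian induction and the absorption of traces by Kemer polynomials follow \cite{Belov} and \cite{AB2}. The map $\Delta$ below is a form of Lewin's triangular representation \cite{Lewin}. The operators $u\mapsto ayu-uya$ come from the theory of generalized identities \cite{Mar}. The counting in Section \ref{special} is Latyshev's method, which was used for graded algebras in \cite{BGR}.

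\section{Preliminaries}

Our statements are unaffected by extension of scalars, so we assume that $F$ is algebraically closed and uncountable. We adjoin $1$ to free algebras, but variables are replaced only by polynomials without constant term. We need the following results, valid for every finite grading group.

\begin{theorem}[\cite{AB1}, \cite{AB2}]\label{known}
\ \begin{enumerate}
\item PI graded $T$-ideals satisfy the ascending chain condition.
\item A graded $T$-ideal containing a Capelli identity is a finite intersection of ideals $\id_G(B)$ with $B$ finite dimensional and basic. Write such an algebra as $B=U\oplus R$, where $U$ is a graded semisimple subalgebra and $R$ is the radical, of nilpotency index $\nu$. Then $B$ has a multilinear non-identity (a Kemer polynomial) which alternates in a set of $\dim U_e$ variables of degree $e$, and in $\nu-1$ further disjoint ``big'' sets. Each big set consists of $\dim U_g+1$ variables of some degree $g$.
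\item If $I$ is PI, then all the series $H_{g,\Phi}(t_1,\dots,t_r)$ are rational.
\end{enumerate}
\end{theorem}

In (2) the algebras may be taken over $F$ itself. Indeed, a semisimple graded algebra over an algebraically closed extension has an $F$-form, and this form and a homogeneous basis of the radical generate a finite dimensional $F$-algebra with the same identities.

Let $K$ be the ideal of the free graded algebra generated by the variables of degree $\neq e$.

\begin{lemma}\label{nilpotent}
If $K(W)$ is PI, then $(PK)^kP\subseteq\id_G(W)$ for some $k$ and some PI graded $T$-ideal $P$.
\end{lemma}

\begin{proof}
We first prove an ungraded statement. For every nonzero ordinary $T$-ideal $\Gamma$ there are a nonzero $T$-ideal $T$ and an integer $m$ such that $(L\,T(W))^m=0$ whenever $L$ is an ideal of an algebra $W$ and $L$ satisfies $\Gamma$. By Kemer's theorem \cite{Kem} we may assume this for all larger $T$-ideals, and we may assume that $\Gamma$ is proper.

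Suppose $\Gamma_1\Gamma_2\subseteq\Gamma$ with $\Gamma_i\supsetneq\Gamma$. Let $L_i$ be the ideal of $W$ generated by $\Gamma_i(L)$. For suitable $T$ and $m$ we have $(L\,T(W))^m\subseteq L_1\cap L_2$. Since $LL_iL\subseteq\Gamma_i(L)$, we get $(L\,T(W))^{2m+4}=0$.

Otherwise $\Gamma$ is $T$-prime, so it has a multilinear central polynomial $c\notin\Gamma$ (see \cite{BelovC}). Let $L_1$ be the ideal of $W$ generated by $c(L)$, so that $(L\,T_1(W))^m\subseteq L_1$ for suitable $T_1$ and $m$. If $\gamma$ is a value of $c$ on $L$, then $\gamma wl=wl\gamma=w\gamma l$ for $w\in W$ and $l\in L$. Hence, for a nonzero multilinear $f\in\Gamma$ of degree $d$ and such values $\gamma_i$,
$$
f(w_1,\dots,w_d)\gamma_1\cdots\gamma_d\,l=f(w_1\gamma_1,\dots,w_d\gamma_d)\,l=0.
$$
Thus $f(W)L_1^dL=0$. If $T$ is the intersection of $T_1$ with the $T$-ideal generated by $f$, then $(L\,T(W))^{md+2}=0$.

Now take $L=K(W)$, and let $W'$ be the largest graded ideal inside $T(W)$. The map $w_g\mapsto w_g\otimes g$ embeds $W/W'$ in $(W/T(W))\otimes FG$. So $P=\id_G(W/W')$ is PI, and it has the required property.
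\end{proof}

Let $U$ be a finite dimensional graded semisimple algebra. For $a\in U_e$ let $\tr(a)$ be the trace of left multiplication by $a$ on the semisimple algebra $U_e$. Let $O$ be the ring of polynomial functions on the space of evaluations in $U$ of a finite set of graded variables. Let $C\subseteq O$ be generated by the functions $\tr(w)$, where $w$ is a word of degree $e$. The group $H=U_e^\times$ acts on $O$ by conjugation.

\begin{lemma}\label{finite}
The algebra $C$ is affine, and $(O\otimes V)^H$ is a finite $C$-module for every finite dimensional rational $H$-module $V$.
\end{lemma}

\begin{proof}
By Hilbert's theorems on invariants and the Artin--Tate lemma, it suffices to show that an evaluation at which all $\tr(w)$ vanish lies in the null cone. The values generate a graded subalgebra $S$, without $1$, whose component $S_e$ is nil. So $S_e$, and hence $S$, is nilpotent. By semisimplicity there are orthogonal idempotents $f_j\in U_e$ with sum $1$ and $S^iU=\bigoplus_{j\ge i}f_jU$ for all $i\geq0$. Conjugation by $\sum t^jf_j$ sends $S$ to $0$ as $t\to0$.
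\end{proof}

\section{Markers and blocks}\label{blocks}

The induction requires auxiliary variables. From now on a \emph{letter} has a degree in $G$ and one of finitely many \emph{colours}. There are countably many letters of each degree and colour. Letters of colour $0$ are \emph{ordinary}, and the others are \emph{markers}. A letter is \emph{neutral} if it is ordinary of degree $e$. The \emph{content} of a word is the list of its numbers of letters of each nonzero colour. Two nonzero colours are called initial and final.

Let $A$ be the free algebra on the letters which are neither initial nor final. Let $A^0$ be the subalgebra generated by the neutral letters, and $K$ the ideal generated by the other letters. Graded $T$-ideals $P$ are evaluated in $A$ without regard to colours, and we put $P^0=P\cap A^0$. The letter $Q$ always denotes a nonzero $T$-ideal of $A^0$.

Let $\cA$ be the span of the words $sws'$ of a fixed degree and a fixed content, where $s$ is initial, $s'$ is final and $w\in A$. A \emph{substitution} replaces each letter by a combination of nonempty words of the same degree and content, keeping initial letters in front and final letters at the end. A subspace is \emph{stable} if it is closed under substitutions. As usual, stable subspaces are multihomogeneous and are determined by their multilinear elements. Let $\Pi_k(P)\subseteq\cA$ be spanned by the elements $sfs'\in\cA$ with $f\in(PK)^kP$.

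Given a finite alphabet of letters, $H(V)$ denotes the multivariate Hilbert series of the part of $V$ written in that alphabet. We write $\equiv$ for congruence of series modulo rational functions.

\begin{theorem}\label{marked}
Let $P$ be PI and let $N\supseteq\Pi_k(P)$ be stable. Then $H(\cA/N)$ is rational, for every system of colours and every finite alphabet.
\end{theorem}

Theorem \ref{main} follows. Indeed, by Lemma \ref{nilpotent} we may take for $N$ the span of the elements $sfs'$ with $f\in\id_G(\Phi)$. We shall prove Theorem \ref{marked} by induction on $k$. Note that the case $k-1$ gives
\begin{equation}\label{torsion}
H(N'/N)\equiv0\quad\text{if $N\subseteq N'$ are stable and } N'\cap\Pi_{k-1}(P')\subseteq N
\end{equation}
for some PI ideal $P'$.

Fix $k$ and $P$. A \emph{block} is an expression
$$
x_0[u_1]x_1\cdots x_{j-1}[u_j]x_j,\qquad j\geq1,
$$
which is linear in each $u_i\in A^0$. Here the $x_i$ are letters, and the \emph{interior} letters $x_1,\dots,x_{j-1}$ are not neutral. The $u_i$ are the \emph{runs}, and $x_0,x_j$ are the \emph{ends}. The block is \emph{proper} if neither end is neutral.

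Let $\cF$ be the span of the words in letters and blocks which have $k$ runs in all and which fall in $\cA$ when the brackets are erased. Let $\omega:\cF\to\cA$ erase the brackets. We write $\cF[Q]$ for the subspace where all runs are in $Q$, and $\Fpr$ for the subspace where all blocks are proper.

In $\cF$ we regard the blocks whose runs are monomials as independent variables. A \emph{substitution} in $\cF$ acts as before on the letters outside the blocks. It replaces each such block by a combination of expressions obtained from it as follows:
\begin{itemize}
\item the runs are replaced by arbitrary elements of $A^0$;
\item $x_0$ is replaced by some $ax_0'$, and $x_j$ by some $x_j'a$;
\item an interior letter is replaced by a letter, or by some $x'ax''$, which \emph{splits} the block.
\end{itemize}
Each $a$ is a possibly empty word, and each letter is replaced by a word of the same degree and content. The projection onto $\Fpr$, which takes the \emph{proper part}, is a substitution. So is the projection onto $\cF[Q]$ given by any linear projection $A^0\to Q$.

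Let $J_0$ be spanned by the elements $upv\in\cF$ with $p\in P$ lying outside the blocks. Stable subspaces of $\cF$ are always assumed to contain $J_0$. Clearly
\begin{equation}\label{erase}
\omega(J_0\cap\Fpr[P^0])\subseteq\Pi_k(P).
\end{equation}

Let $\Delta:\cA\to\cF$ send a word to the sum of all its bracketings which are words of $\cF$. Let $\psi$ be the substitution which replaces a proper block by the sum of all its rebracketings having one run inside each former run. The proper part of $\psi(\eta)$ is $\eta$ for $\eta\in\Fpr$.

\begin{lemma}\label{delta}
Let $k\geq1$.
\begin{enumerate}
\item For every $Q$ there is a PI ideal $P'$ with $\Pi_{k-1}(P')\subseteq\omega(\Fpr[Q])+\Pi_k(P)$.
\item We have $\Delta\Pi_k(P)\subseteq J_0$, and $\Delta\omega(\eta)-\psi(\eta)\in J_0$ for $\eta\in\Fpr[P^0]$. Moreover, $\psi(\Fpr[P^0QP^0])\subseteq\cF[Q]+J_0$.
\item Let $P_1\subseteq P^{k+1}$ be a PI ideal satisfying \textup{(1)} for $Q=P^0P^0$, and put $\Lambda=\Pi_{k-1}(P_1)+\Pi_k(P)$. For every substitution $\varphi$ of $\cA$ there is a substitution $\varphi_*$ of $\cF$, preserving every $\cF[Q]$, such that $\Delta\varphi(f)-\varphi_*\Delta(f)\in J_0$ for all $f\in\Lambda$.
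\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $A/(AQA+(PK)^kP)$ the image of $K$ is PI, because $(K\cap P)^{2k+1}\subseteq(PK)^kP$. The quotient by this image is a quotient of $A^0/Q$. So the whole algebra is PI, and we take for $P'$ its graded identities.

(2) A run, together with its two adjacent letters, cannot meet two factors of a word which are separated by a non-neutral letter. Hence $k$ runs miss one of the $k+1$ factors from $P$ in a generator of $\Pi_k(P)$. Grouping the bracketings according to the factors they miss gives the first claim.

Likewise, the bracketings of $\omega(\eta)$ which put no run inside one of the former runs add up to an element of $J_0$. This gives the second claim. Finally, if a former run is $pqp'$ with $p,p'\in P^0$ and $q\in Q$, then the new run contains $q$ unless $p$ or $p'$ is left outside the blocks.

(3) A bracketing of $\varphi(w)$ determines, at each junction between two letters of $w$, whether we are inside a run. This is a bracketing of $w$ with $j\le k$ runs.

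The terms with $j=k$ add up to $\varphi_*\Delta(w)$, where $\varphi_*$ is as follows. It acts by $\varphi$ outside the blocks, and by $\varphi$ followed by the projection $A\to A/K=A^0$ on the runs. It replaces a left end $x$ by the sum of all expressions $ax'[u$ obtained from the monomials $ax'u$ of $\varphi(x)$, with $x'$ a letter and $u\in A^0$. Right ends are treated symmetrically. It replaces an interior letter $x$ by the sum of all expressions $u]x'[u'$, with $x'$ not neutral, and $u]x'ax''[u'$ obtained from $\varphi(x)$. This is a substitution. Since a run $q$ becomes $u\bar qu'$, where $\bar q$ is the image of $q$ under an endomorphism of $A^0$, it preserves $\cF[Q]$.

Let $j<k$ and $f\in\Pi_{k-1}(P_1)$. As in (2), the sum of the bracketings of $f$ with $j$ runs is a sum of elements $upv$ with $p\in P_1\subseteq P^{k+1}$. At most $k$ letters acquire additional runs, so one of the $k+1$ factors of $p$ is acted on by $\varphi$ alone. These terms therefore lie in $J_0$. For $f\in\Pi_k(P)$ use (2).
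\end{proof}

By (3), for every stable $J\subseteq\cF$ the subspace
$$
N(J)=\{f\in\Lambda:\Delta f\in J\}
$$
of $\cA$ is stable.

Let $\cF^p$ be the sum of $J_0$ and the span of the words with at least $p$ blocks. A \emph{layer} is a quotient of two stable subspaces of some $\cF^p/\cF^{p+1}$. There splitting acts as zero, and substitutions never decrease the number of ordinary ends.

The \emph{kind} of a letter not lying in a run consists of its colour and its position: outside, left end, interior or right end. Ordinary letters outside the blocks are \emph{plain}. A \emph{component} $\cC$ is the span of the words having prescribed numbers of letters of each non-plain kind. Filter $\cF$ by the number of blocks and then by the number of ordinary ends. The factors are direct sums of components, taken modulo $J_0$, and the only substitutions acting on them are those which split no block and preserve the colours of the ends. Stability in $\cC$ refers to these substitutions.

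Fix $\cC$. Let $c$ be the number of non-plain kinds, and let $M$ exceed the number of non-plain letters in a word of $\cC$. Put $\widehat G=G\times(\mathbb Z/M)^c$. A letter of degree $g$ receives the degree $(g,0)$ if it is plain, and $(g,i\text{th basis vector})$ if it is of the $i$th kind.

We may then evaluate $\cC$ on a $\widehat G$-graded algebra $B$. A block takes its values in the product of the homogeneous components of $B$ corresponding to $x_0,\dots,x_j$; its runs play no role. Let $J(B)$ be the set of elements of $\cC$ vanishing on $B$.

\begin{lemma}\label{kemer}
\ \begin{enumerate}
\item Stable subspaces of $\cF$ satisfy the ascending chain condition, and Theorem \ref{marked} holds for $k=0$.
\item Suppose $P$ contains a Capelli identity. Let $J\subsetneq\cC$ be stable and not the intersection of two larger stable subspaces. Then $J=J(B)$ for a finite dimensional algebra $B=U\oplus R$ whose semisimple part $U$ is supported on $G\times0$. Moreover, there is a nonzero stable $\cN\subseteq\cC/J$ whose elements, regarded as functions on $B$, have the following properties.
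\begin{enumerate}
\item[(i)] $\tr(a)\cN\subseteq\cN$ for every word $a$ of degree $e$ in plain letters. Here $\tr$ is applied to the component of $a$ in $U_e$.
\item[(ii)] An element of $\cN$ which is linear in a block vanishes when that block takes a value $a\beta$ or $\beta a$, where $a\in R$ has degree in $G\times 0$ and $\beta$ is a value of a block.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For a multilinear $f\in\cC$ let $\hat f$ be obtained by replacing each block by a product $x_0\cdots x_j$ of distinct variables. Call a word in the variables of the various kinds \emph{admissible} if it arises in this way from a word of $\cC$, up to renaming and identification of variables. For a stable $J$ let $\hat J$ be the span of the elements $\hat f$, $f\in J$, again up to renaming and identification.

Let $\Gamma(J)$ be spanned by the $\widehat G$-homogeneous polynomials all of whose consequences in these variables have their admissible part in $\hat J$. This is a $T$-ideal. Substituting in $\hat f$ and taking the admissible part amounts to a substitution in $f$. Also, $\hat f\in\hat J$ implies $f\in J$, as one sees by retaining the words in which the variables are grouped into blocks as in $\hat f$. Hence
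$$
f\in J\iff\hat f\in\Gamma(J).
$$

The ideal $\Gamma(J)$ contains $P^M$, since in an admissible word one of $M$ consecutive factors is plain. It contains every word with $M$ variables of degree outside $G\times0$. It also contains every non-admissible word having the full set of non-plain letters.

Now (1) follows from parts (1) and (3) of Theorem \ref{known}. Indeed, $J\mapsto\Gamma(J)$ is injective and monotone. For $k=0$ the series $H(\cA/N)$ is obtained from the series of the quotient by $\Gamma(N)$ by extracting the terms of a given degree in the markers.

For (2), choose a $T$-ideal $\Gamma\supseteq\Gamma(J)$ maximal subject to $\{f:\hat f\in\Gamma\}$ being the multilinear part of $J$. It contains a Capelli identity, because it contains $P^M$. By Theorem \ref{known}(2), the assumption on $J$ and maximality, $\Gamma$ is the ideal of identities of one basic algebra $B$. The components of $B$ of degree outside $G\times0$ generate a nilpotent ideal, so they lie in $R$.

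Let $h_0$ be a Kemer polynomial of $B$. By maximality, some $\hat f\notin\Gamma$ is a consequence of $h_0$ modulo $\Gamma$. Hence some multilinear element $uh_0(w_1,w_2,\dots)v$, with the $w_i$ words in the variables of $\hat f$, is not in $\Gamma$. The variables of $h_0$ of degree in $G\times0$ are replaced there by plain words, so we may leave these variables unsubstituted.

Sort the admissible words of the resulting polynomial according to the way their variables are grouped into blocks. One of the parts is $\hat h$ for some $h\in\cC\setminus J$. It still alternates in all the plain alternating sets of $h_0$. The other big sets of $h_0$ are singletons, and each of them contributes a non-plain variable to $\hat h$.

Thus the plain big sets and the non-plain variables already supply $\nu-1$ radical factors in any evaluation of $\hat h$, and any additional radical factor gives zero. Let $\cN$ be spanned by the images of $h$ under substitutions. Then (ii) holds. If $y_1,\dots,y_d$ is the alternating set of size $d=\dim U_e$, then only the semisimple parts of the $y_i$ matter, and
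$$
\tr(a)\,h=\sum_ih|_{y_i\mapsto ay_i}\quad\text{on }B.
$$
This gives (i).
\end{proof}

We now show that an arbitrary stable $N\supseteq\Pi_k(P)$ is described by a stable subspace of $\cF$, provided the runs lie in a sufficiently small $Q$.

A \emph{skeleton} is an element $j\in\Fpr$ which is multilinear in a fixed set of letters and blocks, all the letters not lying in runs being distinct. Number its runs. For $v\in(A^0)^{\otimes k}$ let $j\langle v\rangle\in\cA$ be obtained by putting the factors of $v$ in place of the runs and erasing the brackets. Let $J_N$ be the stable subspace generated by $J_0$ and the skeletons $j$ for which $j\langle Q^{\otimes k}\rangle\subseteq N$ for some $Q$.

\begin{lemma}\label{rigid}
There is $Q\subseteq P^0$ with $\omega(J_N\cap\Fpr[Q])\subseteq N$. For any such $Q$ and any $\eta\in\Fpr[Q]$ we have $\omega(\eta)\in N$ if and only if $\eta\in J_N$.
\end{lemma}

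\begin{proof}
Write $J=J_N$. By Lemma \ref{kemer}(1), finitely many skeletons generate $J$ over $J_0$. Choose one $Q\subseteq P^0$ which serves for all of them. If an image of such a skeleton $j$ under a substitution lies in $\Fpr[Q]$, then erasing its brackets gives a sum of images of elements of $j\langle Q^{\otimes k}\rangle$ under substitutions of $\cA$. Together with \eqref{erase}, this proves the first claim.

Suppose that $\eta\in\Fpr[Q]\setminus J$ and $\omega(\eta)\in N$. We may assume that $\eta$ is multilinear in all letters, inside or outside blocks. Decompose $\eta$ into homogeneous parts with respect to the blocks with monomial runs. Among the parts outside $J$ choose one with the largest number of letters in its runs. Let $Y$ be the set of these letters. Let $z_1,\dots,z_k$ be the letters preceding its runs, and $z_1',\dots,z_k'$ the letters following them. Substitute
$$
y\mapsto q_y\ \ (y\in Y),\qquad z_i\mapsto z_iq_i,\qquad z_i'\mapsto q_i'z_i',
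$$
where the $q$'s are nonzero multilinear elements of $Q$ in disjoint sets of new letters. This acts on $\Fpr$ as a substitution commuting with $\omega$.

A part of $\eta$ is sent into $J_0$ unless its runs contain $Y$, are preceded by the $z_i$, and are followed by the $z_i'$. The remaining parts outside $J$ have exactly the letters of $Y$ in their runs. Their images lie in $\Fpr[Q]$, and the sum of these images is not in $J$. Discarding an element of $J\cap\Fpr[Q]$, we obtain a relation
\begin{equation}\label{relation}
\sum_\beta j_\beta\langle v_\beta\rangle\in N
\end{equation}
of the following form. The $j_\beta$ are skeletons in the same letters. In $j_\beta$ the run $i$ follows $z_i$, and $z'_i$ follows the run $\sigma_\beta(i)$, for a permutation $\sigma_\beta$. The $j_\beta$ with a given permutation are linearly independent modulo $J$. The $v_\beta\in Q^{\otimes k}$ are nonzero and involve only letters which do not occur in the skeletons.

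Take a nonempty relation of this form with the fewest terms. After renumbering the $z_i'$, assume $\sigma_1=\id$. For $a\in A^0$ in letters not occurring in the skeletons, and a new neutral letter $y$, let $\theta_{i,a}$ be the difference of the substitutions $z_i\mapsto z_iay$ and $z_i'\mapsto yaz_i'$. It carries \eqref{relation} to a relation with the same skeletons.

On the $i$th factor of $v_1$ the operator $\theta_{i,a}$ acts by $u\mapsto ayu-uya$, a map whose kernel is $Fa$. If the rank of $v_1$ in the $i$th factor exceeds one, a suitable $a$ lowers it by one. So we may assume $v_1=a_1\otimes\dots\otimes a_k$.

Now $\theta_{i,a_i}$ kills $v_1$, and by minimality it kills every $v_\beta$. This forces $\sigma_\beta(i)=i$, since otherwise the two terms of $\theta_{i,a_i}v_\beta$ contain $y$ in different factors. It then forces $v_\beta\in Fv_1$. We have found a skeleton $j\notin J$ with $j\langle v_1\rangle\in N$.

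Consider the tensors $v$, in letters not occurring in $j$, with $j\langle v\rangle\in N$. They form an ideal $\mathfrak b$, closed under substitutions applied to all factors at once. We separate the letters of the factors by the Dedekind--Mertens argument. Replace every letter $y$ of $v_1$ by $y+ty'$, with $y'$ new. Let $a_1$ become $\sum a^{(i)}t^i$, and let $a_2\otimes\dots\otimes a_k$ become $\sum b^{(i)}t^i$. Then
$$
\sum_ia^{(i)}\otimes b^{(m-i)}\in\mathfrak b\quad\text{for all }m.
$$
Multiplying the first factor by $a_1^m$, we get $a_1^{m+1}\otimes b^{(m)}\in\mathfrak b$ by induction on $m$. The leading coefficient $b^{(m)}$ is a nonzero pure tensor in the letters $y'$ alone.

Repeating this with the other factors, we find in $\mathfrak b$ a nonzero pure tensor whose factors have disjoint sets of letters. Hence $j\langle Q'^{\otimes k}\rangle\subseteq N$ for some $Q'$. This means that $j\in J$, a contradiction.
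\end{proof}

\begin{proof}[Proof of Theorem \ref{specht}]
We first show, by induction on $k$, that the stable subspaces containing $\Pi_k(P)$ satisfy the ascending chain condition. The case $k=0$ is Lemma \ref{kemer}(1).

Given a chain $N_1\subseteq N_2\subseteq\cdots$, we may assume that all $J_{N_i}$ are equal. Take $Q$ as in Lemma \ref{rigid} for $N_1$. It serves for every $N_i$. With $P'$ as in Lemma \ref{delta}(1), the intersection $N_i\cap\Pi_{k-1}(P')$ is then independent of $i$. The chain $N_i+\Pi_{k-1}(P')$ stabilizes by induction, and hence so does the chain $N_i$.

Now $K(W)$ is spanned by homogeneous elements of degree $\ne e$ and by products of two such elements. So a multilinear identity of $K(W)$ is expressed by finitely many graded identities. By Lemma \ref{nilpotent}, the $T$-ideal they generate contains some $(PK)^kP$. The $T$-ideals above it therefore satisfy the ascending chain condition.
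\end{proof}

\section{Proof of rationality}\label{proofs}

Let $k\geq1$ and assume Theorem \ref{marked} for $k-1$. We first describe the part of the image of $\Delta$ that lies in a layer.

Let $\star$ be a neutral letter outside our alphabet. For a letter $x$ put $\bar x=x$ if $x$ is neutral, and $\bar x=0$ otherwise. Let $\partial^-$ be the derivation which kills the letters outside the blocks and acts on blocks by
$$
x_0[u_1]\cdots\ \longmapsto\ x_0\,{\star}[u_1]\cdots\ -\ {\star}[\bar x_0u_1]\cdots .
$$
Define $\partial^+$ symmetrically at the right ends. These derivations are linear parts of substitutions, so they act on every layer $\cN$. An element killed by both is a \emph{cycle}. Let $Z(\cN,Q)$ be the space of cycles with runs in $Q$.

It is convenient to number the runs. Let $\cW$ be the part of $\cN$, in the given alphabet, whose runs are $k$ fixed symbols of weight zero, each occurring once. The part of $\cN$ with runs in $Q$ is then $(\cW\otimes Q^{\otimes k})^{S_k}$.

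Each run has two \emph{sides}. For a side $\alpha$, let $\partial_\alpha$ be the term of $\partial^\pm$ acting there; it is zero when the adjacent letter is interior. An element is a cycle if and only if it is killed by every $\partial_\alpha$. If $x$ is the end at a left side $\alpha$, $u$ is the run, and $n$ denotes the remaining data, then
\begin{equation}\label{partial}
\partial_\alpha(n\otimes x\otimes u)=nx\otimes\star\otimes u-n\otimes\star\otimes\bar xu .
\end{equation}
Here $nx$ is obtained from $n$ by multiplying the block by $x$ on the left. Right sides are symmetric.

\begin{lemma}\label{cycles}
Let $J\subseteq J'\subseteq\cF^p$ be stable, with $J'\cap\cF^{p+1}\subseteq J$, and let $Q\subseteq P_1^0$. Then
$$
H(N(J')/N(J))\equiv H(Z(J'/J,Q)).
$$
\end{lemma}

\begin{proof}
The map $\Delta$ embeds $N(J')/N(J)$ in the layer $J'/J$. We claim that its image consists of cycles. Let $f\in N(J')$. By Lemma \ref{delta}, $\Delta f$ equals $\psi(\eta)$ modulo $J_0$ for some $\eta\in\Fpr[P^0P^0]$. Taking proper parts gives $\eta\in J'$, so in the layer we may ignore the terms of $\psi$ which split a block.

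Let a block of $\eta$ begin with $x_0[pp']$, where $p,p'\in P^0$. Modulo $J_0$, the new left end is $x_0$ or a letter of $p$. The images of these terms under $\partial^-$ telescope to $x_0p\,{\star}[\cdots$, which contributes an element of $J_0$. The same holds on the right, and the claim follows.

Next, a cycle $\xi$ whose proper part vanishes is zero. Otherwise, number the runs and decompose $\xi=\sum\xi_T$ according to the set $T$ of sides with a neutral end. Choose $T$ minimal with $\xi_T\neq0$, and choose $\alpha\in T$. By minimality, $\partial_\alpha\xi=0$ gives $\partial_\alpha\xi_T=0$. This is impossible, as one sees from the terms of \eqref{partial} with the longest run.

Put $N_Q=\{f\in N(J'):\Delta f\in\cF[Q]+J\}$. This is stable by Lemma \ref{delta}(3), and $N_Q/N(J)$ embeds in $Z(J'/J,Q)$. Conversely, given $\xi\in Z(J'/J,Q)$, lift its proper part to $\eta\in J'\cap\Fpr[Q]$. Then $f=\omega(\eta)$ lies in $\Lambda$, and $\Delta f$ equals $\psi(\eta)\in J'$ modulo $J_0$. So $\Delta f$ gives a cycle with the same proper part as $\xi$, and this cycle is $\xi$. Hence $N_Q/N(J)\cong Z(J'/J,Q)$.

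Finally, apply Lemma \ref{delta}(1) to $P^0QP^0$. By Lemma \ref{delta}(2), the resulting ideal $P'$ satisfies $N(J')\cap\Pi_{k-1}(P')\subseteq N_Q$. Thus $H(N(J')/N_Q)\equiv0$ by \eqref{torsion}.
\end{proof}

Let $\Psi(\cN)$ be the class of $H(Z(\cN,Q))$ modulo rational functions. By the lemma, it is independent of $Q$ for small $Q$, and it is additive along filtrations of layers.

\begin{proposition}\label{vanishing}
If $P$ contains a Capelli identity, then $\Psi(\cN)=0$ for every layer $\cN$.
\end{proposition}

\begin{proof}
By additivity it suffices to treat the layers $\cC/J$, where $\cC$ is a component. We use induction on the number $b$ of ordinary ends in $\cC$, for all systems of colours and all alphabets at once.

Fix the alphabet. If the claim fails, choose $J$ maximal with $\Psi(\cC/J)\ne0$. If $J=J_1\cap J_2$ with both $J_i$ larger, then $J_1/J\cong(J_1+J_2)/J_2$, and additivity gives a contradiction. So Lemma \ref{kemer}(2) provides $B=U\oplus R$ and $\cN\subseteq\cC/J$. It is enough to find a nonzero stable $\cN'\subseteq\cN$ with $\Psi(\cN')=0$.

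\emph{Step 1: a new colour.} Add a colour, and call its letters \emph{new}. We evaluate new letters, and blocks with new ends, as if the new letters were ordinary. Let $\widehat C$ be the algebra generated by the traces of the words of degree $e$ in ordinary and new letters.

Start from the elements of $\cN$. Allow the substitutions which, at the ordinary ends, multiply the blocks by words in ordinary and new letters and replace these ends by ordinary or new ones. Let $\cM_0$ be the $\widehat C$-span of the resulting functions. It is graded by the number of new letters.

By (i), the elements of $\cM_0$ are represented by polynomials, and they lie in $\cN$ once the new colour is forgotten. The space $\cM_0$ is closed under the substitutions of the enlarged system. So each of its graded pieces is a layer for that system. The denominator of this layer consists of the words with an interior new letter, together with the elements which become zero in $\cN$ when the new colour is forgotten. By (ii), the functions in $\cM_0$ depend only on the semisimple parts of the values of the new letters.

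Let $d=\dim U_e$. Enlarge the alphabet by new letters $\varepsilon_1,\dots,\varepsilon_d$ of degree $e$, and put
$$
D=\det\bigl(\tr(\varepsilon_i\varepsilon_j)\bigr)\in\widehat C .
$$
This is a nonzero constant times the square of the determinant of the vectors $\varepsilon_i\in U_e$. (If $d=0$, then $D=1$.) The group $GL_d$ acts on the $\varepsilon_i$, both outside the blocks and as ends. Write $V^{(\mu)}$ for the subspace of a $GL_d$-module $V$ on which the group acts by $\det^{2\mu}$.

Let $\cW_0$ be the space $\cW$ formed from $\cM_0$, and let $C$ be the trace algebra of the ordinary letters of our alphabet. The functions in $\cW_0$ are equivariant under conjugation by $U_e^\times$. They have bounded degree in the radical coordinates, the old markers and the blocks. Moreover, each irreducible representation of $GL_d$ has finite multiplicity in $F[U_e^d][D^{-1}]$.

By Lemma \ref{finite}, $\cW_0[D^{-1}]^{(0)}$ is therefore a finite $C$-module. It is the increasing union of the submodules $D^{-\mu}\cW_0^{(\mu)}$. So we may fix $\mu$ with
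$$
\cW_0[D^{-1}]^{(\mu)}=\cW_0^{(\mu)} .
$$

In the algebra of traces of all ordinary words, let $\mathfrak a$ be the ideal generated by the elements $D(a_1,\dots,a_d)^\mu$, where the $a_i$ are ordinary polynomials of degree $e$. It is closed under substitutions. From now on let $\cW$ be formed from $\mathfrak a\cM_0$. Since $GL_d$ is reductive and fixes $\mathfrak a$ pointwise, we still have
\begin{equation}\label{saturated}
\cW[D^{-1}]^{(\mu)}=\cW^{(\mu)} .
\end{equation}

\emph{Step 2: the subspace $\cN'$.} Let $\cM$ be the piece of $\mathfrak a\cM_0$ with $2\mu d$ new letters. Let $\cM'\subseteq\cM$ be the stable subspace of the elements with no new end. The quotient $\cM/\cM'$ has fewer than $b$ ordinary ends, so by induction
\begin{equation}\label{compare}
\Psi(\cM)=\Psi(\cM').
\end{equation}

A polynomial function on $U_e^d$ which transforms by $\det^{2\mu}$ is a multiple of $D^\mu$. Therefore $\cM'^{(\mu)}=D^\mu\cN'$, where
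$$
\cN'=\mathfrak a\cdot\{n:\ n\text{ involves no new letter and } D^\mu n\in\cM_0\}.
$$
The space $\cN'$ is stable, and it contains $\mathfrak a\cN\neq0$. Substituting $\varepsilon_i\mapsto a_i$ in $D^\mu n$ shows that $\cN'\subseteq\cN$. Moreover,
$$
Z(\cM',Q)^{(\mu)}=D^\mu Z(\cN',Q).
$$

The Hilbert series of $Z(\cM,Q)$ and $Z(\cM',Q)$ are polynomials in the variables attached to the $\varepsilon_i$. Passing to the $(\mu)$-parts amounts to taking the coefficient of one Schur function in these variables, and this preserves rationality. By \eqref{compare}, it remains to prove that $H(Z(\cM,Q)^{(\mu)})$ is rational.

\emph{Step 3: the cycles of $\cM$.} By \eqref{saturated} we may work in $\cW[D^{-1}]\otimes Q^{\otimes k}$. If the letter at a side $\alpha$ is interior or is an old marker, then $\partial_\alpha=0$. In the second case this is because the result has more than $b$ ordinary ends once the new colour is forgotten. On these summands put $\pi_\alpha=1$.

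Consider the summands on which the end at $\alpha$ is ordinary or new. Solving the linear equations $\sum_ic_i\tr(\varepsilon_i\varepsilon_j)=\tr(\varepsilon_j)$, we find $c_i\in\widehat C[D^{-1}]$ with $\sum c_i\varepsilon_i=1_U$ on semisimple parts. Put
$$
e_\alpha n=\sum_ic_i\,n\varepsilon_i,\qquad
\sigma_\alpha(n\otimes\star\otimes u)=\sum_ic_i\,n\otimes\varepsilon_i\otimes u .
$$
By (ii), $e_\alpha$ is multiplication of the block by $1_U$. So it is an idempotent commuting with $\partial_\alpha$ and $\sigma_\alpha$. Since $\bar\varepsilon_i=0$, formula \eqref{partial} gives $\partial_\alpha\sigma_\alpha=e_\alpha$.

On the image of $1-e_\alpha$ we have $nx=0$ for all $x$, again by (ii). There the kernel of $\partial_\alpha$ consists exactly of the terms in which $x$ is not neutral. Let $\rho_\alpha$ be the projection onto the terms with $x$ not neutral. Then
$$
\pi_\alpha=e_\alpha(1-\sigma_\alpha\partial_\alpha)+(1-e_\alpha)\rho_\alpha
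$$
is an idempotent with image $\ker\partial_\alpha$.

The kernel of $\pi_\alpha$ is the sum of the images of $e_\alpha\sigma_\alpha$ and $(1-e_\alpha)(1-\rho_\alpha)$. Neither of these maps touches the runs. So the kernel has the form $\cW_\alpha\otimes Q^{\otimes k}$, for a $C$-submodule $\cW_\alpha\subseteq\cW[D^{-1}]$.

The $\pi_\alpha$ commute with one another, because multiplications at different sides commute. They also commute with $GL_d$, and they are permuted by $S_k$. Hence $\bigcap\ker\partial_\alpha$ is an equivariant complement to $\sum\ker\pi_\alpha$, and
$$
Z(\cM,Q)^{(\mu)}\cong(\cG\otimes Q^{\otimes k})^{S_k},\qquad
\cG=\Bigl(\cW[D^{-1}]\big/\sum_\alpha\cW_\alpha\Bigr)^{(\mu)} .
$$

As in Step 1, $\cG$ is a finite graded $C$-module, and $S_k$ acts on it $C$-linearly. By the Hilbert--Serre theorem, applied to its isotypic components, the graded trace $\chi_\tau$ of each $\tau\in S_k$ on $\cG$ is rational. The series $H_Q=H(Q)$ is rational by Theorem \ref{known}(3) for the trivial group. Consequently
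$$
H(Z(\cM,Q)^{(\mu)})=\frac1{k!}\sum_{\tau\in S_k}\chi_\tau\prod_{\zeta}H_Q\bigl(t_1^{|\zeta|},t_2^{|\zeta|},\dots\bigr)
$$
is rational, where $\zeta$ runs over the cycles of the permutation $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marked}]
Fix the alphabet. An affine PI algebra satisfies a Capelli identity \cite{Kem}. So we may add to $P$ a Capelli identity of large order, and add the new $\Pi_k(P)$ to $N$, without changing $H(\cA/N)$.

Let $J=J_N$. Take $Q$ as in Lemma \ref{rigid}, and $P'\subseteq P_1$ as in Lemma \ref{delta}(1). An element $f\in\Pi_{k-1}(P')$ equals $\omega(\eta)$ modulo $\Pi_k(P)$, for some $\eta\in\Fpr[Q]$. By Lemmas \ref{rigid} and \ref{delta}(2),
$$
f\in N\iff\eta\in J\iff\psi(\eta)\in J\iff f\in N(J).
$$
So $N$ and $N(J)$ have the same intersection with $\Pi_{k-1}(P')$. By the induction hypothesis, $H(\cA/N)\equiv H(\cA/N(J))$.

Apply Lemma \ref{cycles} and Proposition \ref{vanishing} to the filtrations $J\cap\cF^p$ and $\cF^p$. They show that $N(J)/N(J_0)$ and $\Lambda/N(J_0)$ have rational Hilbert series. So does $\cA/\Lambda$, by the induction hypothesis. Hence $H(\cA/N(J))$ is rational. This proves Theorem \ref{marked}, and with it Theorem \ref{main}.
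\end{proof}

\section{A special case}\label{special}

We now turn to the algebras $E_g$, whose growth can be estimated directly.

\begin{proof}[Proof of Theorem \ref{example}]
Let $y,z,z'$ be the generators, of degrees $e,g,g^{-1}$. Write matrices in $2\times2$ block form, separating the index $0$ from the others. A value of $y$ is block diagonal, with a scalar $\lambda$ and a matrix $Y$ on the diagonal. A value of $z$ is a row and a value of $z'$ is a column; if $g^2=e$, each has both a row and a column.

In each of the four corners, a word in $y,z,z'$ evaluates to zero, to a power of $Y$, or to a product of the following factors: a power of $\lambda$, some scalars $\rho Y^a\kappa$, at most one $Y^a\kappa$, and at most one $\rho Y^b$. Here $\rho$ is one of at most two rows, and $\kappa$ is one of at most two columns. Since scalars commute, $H_\Phi(t)$ is bounded coefficientwise by a constant multiple of
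$$
(1-t)^{-3}\prod_{i\ge2}(1-t^i)^{-4},
$$
which converges for $|t|<1$.

On the other hand, the scalars $\rho Y^a\kappa$, $a\geq0$, are algebraically independent functions. To see this, take $Y$ diagonal with distinct entries and use the Vandermonde determinant. Looking at the $(0,0)$ entry, we conclude that the words
$$
(zy^{a_1}z')\cdots(zy^{a_m}z'),\qquad a_1\le\dots\le a_m,
$$
are linearly independent in $\Phi_e$. So $H_{e,\Phi}(t,t,t)$ is bounded below by $\prod_{i\geq2}(1-t^i)^{-1}$, whose coefficients grow faster than any polynomial.

Both series therefore have integer coefficients and radius of convergence $1$, and neither is rational. By the P\'olya--Carlson theorem \cite{Car}, the unit circle is a natural boundary for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
An identity of $K(W)$ holds in $K(\Phi)$ for every $\Phi$ in the variety of $W$. So (1) implies (2) by Theorem \ref{main}. Clearly (2) implies (3), and (3) implies (4) by Theorem \ref{example}.

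Assume (4). Then there is an $n$ such that, for every $g\ne e$, the subalgebra $E_g^{(n)}\subset E_g$ with indices $0,\dots,n$ lies outside the variety of $W$. Put $q=2n$ and fix $h\neq e$. Let $u=\mathrm{St}_q(x_1,\dots,x_q)\,z$, where $\mathrm{St}_q$ is the standard polynomial, $\deg x_i=e$ and $\deg z=h$. Let $a$ be a variable of degree $h^{-1}$. Let $\Phi$ be the relatively free algebra of $W$ on these variables, with $1$ adjoined.

We claim that $ua$ kills every simple $\Phi_e$-module $S$. Such a module is the $e$-component of a graded simple $\Phi$-module $V$. If $V=S$, then $aS=0$. Otherwise choose $0\neq v_0\in V_g$ with $g\ne e$. The graded endomorphisms of $V$ form a graded division algebra. Its $e$-component is $F$, because $V$ has countable dimension.

If $\dim S>n$, we can choose $v_1,\dots,v_n\in S$ so that $v_0,\dots,v_n$ are independent over this division algebra. By the graded density theorem \cite{NVO}, there are elements of $\Phi_g$ and $\Phi_{g^{-1}}$ acting on the span of the $v_i$ as the matrix units $e_{0j}$ and $e_{j0}$. Then $E_g^{(n)}$ lies in the variety of $W$, a contradiction. So $\dim S\le n$, and $\mathrm{St}_q$ kills $S$ by the Amitsur--Levitzki theorem.

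Thus $ua$ lies in the Jacobson radical of $\Phi_e$. Being homogeneous of positive length, it is nilpotent. Apply the Nagata--Higman theorem to the algebra of all products $ua$, with $u$ fixed and $a$ arbitrary of degree $h^{-1}$. We obtain an identity
$$
ua_1ua_2\cdots ua_m=0,
$$
where $m$ may be taken independent of $h$. Linearize it in the $x_i$ and in $z$. In the resulting identity the $a_i$ keep their places, and the other variables are permuted.

Consider multilinear words in $\ell$ ordered variables, all of degree $\ne e$. Sort the letters of a word into at most $|G|^2$ classes, according to their own degree and the degree of the prefix preceding them. Put $L=(q+1)m+1$, and suppose that one class, of letters of degree $h$, contains a decreasing subsequence $b_1>\dots>b_L$.

The subword starting at $b_i$ and ending just before $b_{i+1}$ has degree $e$. If $q+1$ divides $i$, split it into the letter $b_i$ and a nonempty word of degree $h^{-1}$. Substituting these pieces into our identity expresses the given word through lexicographically smaller ones.

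Hence, modulo $\id_G(W)$, the multilinear words are spanned by words which are unions of at most $|G|^2L$ increasing subsequences. There are at most $(|G|^2L)^{2\ell}$ such words.

The ideal $K(W)$ is spanned by the components $W_h$ and the products $W_hW_{h^{-1}}$, for $h\neq e$. For $s$ arguments there are at most $(2|G|)^s$ choices of these forms. For each choice, the $s!$ products of the arguments span a space of dimension at most $(|G|^2L)^{4s}$ in the relatively free algebra. For large $s$ we have
$$
s!>(2|G|)^s(|G|^2L)^{4s},
$$
so one nontrivial linear dependence holds for all choices at once. This is an ordinary identity of $K(W)$, and (1) follows.

It remains to show that $E_h$ does not lie in the variety of $E_g$ when $h\neq g$. Comparing supports, we only need to consider $h=g^{-1}\ne g$. In that case $E_g$ satisfies $[z_1z_1',z_2z_2']=0$, where $\deg z_i=g$ and $\deg z_i'=g^{-1}$, while $E_h$ does not. Hence a proper subvariety of the variety of $E_g$ satisfies (4), and the last assertion of the theorem follows.
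\end{proof}

\end{document}
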